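\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.7cm,bottom=3cm]{geometry}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\E}[1]{\mathrm E\left\{ #1 \right\}}
\newcommand{\EOuter}[1]{\mathrm E^*\!\left\{ #1 \right\}}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[A short proof for sequential empirical processes]{A Short Proof of the Weak Convergence of the Function-Indexed Sequential Empirical Process under Nonstationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scholze and Steland showed that moment bounds of order $\nu>2$ for block sums imply the asymptotic equicontinuity of the sequential empirical process of a nonstationary array. We give a short, self-contained proof of their theorem that uses neither chaining nor induction. It rests on a pathwise observation: the steepest increment stays large when its endpoints are moved slightly, so it can be detected by summing over all increments. This controls the process in time and leaves only finitely many time points to be inspected. We also obtain a necessary and sufficient condition for asymptotic equicontinuity and treat the smoothed process indexed by unions of intervals.
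\end{abstract}

\maketitle

\noindent\textit{AMS:} 60F17, 60G17.

\section{Introduction}
Consider a triangular array $(X_{i,n})_{1\le i\le n,\,n\in\mathbb N}$ of random variables, defined on a probability space $(\Omega,\Upsilon,P)$ and taking values in a Polish space $\mathcal X$, together with a class $\F$ of real Borel functions on $\mathcal X$. The associated sequential empirical process is
\[
\Z_n(t,f)=\frac1{\sqrt n}\sum_{i=1}^{\floor{nt}}\big(f(X_{i,n})-\E{f(X_{i,n})}\big),\qquad (t,f)\in[0,1]\times\F,
\]
and $\mathbb G_n=\Z_n(1,\cdot)$ is the ordinary empirical process.

For i.i.d.\ data, $\Z_n$ converges weakly precisely when $\mathbb G_n$ does \cite[Thm.~2.12.1]{vdVW23}. Stationary dependent data are treated by \cite{DDT14} and \cite{MO20} under mixing conditions and by \cite{VS14} under high-level conditions. Without stationarity, \cite{PN25} consider $\beta$-mixing arrays, while \cite{SS24} give a criterion that involves only moment bounds for sums over blocks of consecutive observations. That criterion, their Theorem~1, is the subject of this paper.

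The proof in \cite{SS24} first establishes H\"older's and Minkowski's inequalities for outer expectations. With these it extends, by induction, the maximal inequality of \cite{MSS82} to nonmeasurable maps. It then verifies a quasi-superadditivity condition for two families of moment bounds and applies the maximal inequality twice, once for each argument of $\Z_n$.

Our contribution is a proof that needs none of these steps. It consists of a counting argument for a finite sequence of points (Proposition~\ref{Prop:Count}) and a triangle inequality on a fixed time grid. The counting argument is deterministic, so nonmeasurability causes no extra work. The grid makes it unnecessary to control maximal partial sums in the function argument.

The ingredients have classical roots. Proposition~\ref{Prop:Count} is a discrete form of the power case of the inequality of \cite{GRR70}, which is closely related to an embedding of Besov spaces \citep{Ka03}. We do not claim the inequality as new. Our proof of it uses a device familiar from regularity theory, namely absorbing a H\"older seminorm that is already known to be finite. Passing from moments to H\"older bounds through that inequality is a standard route to Kolmogorov's criterion \cite[Sec.~2.1]{SV79}, and H\"older norms of partial sum processes go back to \cite{La62}. Combining a modulus in time with control at fixed times is the Arzel\`a--Ascoli pattern of, e.g., \cite[Ch.~3, Thm.~7.2]{EK86}.

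Section~\ref{Sec:Sequential} states and proves the theorem. Section~\ref{Sec:Smoothed}, which is not needed for that proof, transfers it to the smoothed process. Section~\ref{Sec:Discussion} concludes, and the Appendix recalls the rules for outer expectations that we use.

\textbf{Notation:} We write $\ell^\infty(\Psi)$ for the bounded real functions on a set $\Psi$, with norm $\norm{z}_\Psi=\sup_{\psi\in\Psi}|z(\psi)|$. Outer expectation and outer probability are denoted by $\mathrm E^*$ and $P^*$, Lebesgue measure by $\lambda$, and the symmetric difference by $\triangle$.

\section{The sequential empirical process}\label{Sec:Sequential}
As in \cite{SS24}, $\F$ is assumed to have a finite measurable envelope $F$ with $\E{F(X_{i,n})}<\infty$ for all $i,n$, so that $\Z_n$ has bounded paths. Given a semimetric $\rho$ on $\F$, put
\[
\tau((s,f),(t,g))=|s-t|+\rho(f,g),\qquad
w_n(\delta)=\sup_{\tau((s,f),(t,g))\le\delta}|\Z_n(s,f)-\Z_n(t,g)|.
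\]
The process $\Z_n$ is asymptotically equicontinuous if
\begin{equation}\label{AEC}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P^*(w_n(\delta)>\varepsilon)=0\quad\text{for all }\varepsilon>0,\tag{AEC}
\end{equation}
and the same definition applies to any sequence of processes indexed by a semimetric space $T$. We quote only one result, the usual criterion for weak convergence \cite[Thm.~1.5.4 and 1.5.7]{vdVW23}: if $T$ is totally bounded, then for processes with bounded paths, \eqref{AEC} and convergence of the finite-dimensional distributions (fidis) imply weak convergence in $\ell^\infty(T)$ to a tight Borel limit. It plays no role in the proof of \eqref{AEC}.

The hypotheses concern the classes $\F_\delta=\{f-g \mid f,g\in\F,\ \rho(f,g)\le\delta\}$ and the block sums
\[
S_{n,i,j}(f)=\sum_{k=i}^j\big(f(X_{k,n})-\E{f(X_{k,n})}\big),\qquad 1\le i\le j\le n.
\]
Both $S_{n,i,j}$ and $\Z_n(t,\cdot)$ are defined on $\F_\delta$ by linearity.

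\begin{theorem}[Asymptotic equicontinuity; \citealp{SS24}]\label{Thm:Main}
Let $\nu>2$, $\kappa>0$, $C\ge0$, let $R,J:(0,\infty)\to[0,\infty)$ with $R(\delta)\to0$ as $\delta\downarrow0$, and set
\[
\gamma(m,\delta)=Cm\big(R(\delta)+J(\delta)m^{-\kappa}\big)^2 .
\]
Assume that $(\F,\rho)$ is totally bounded and that, for some $f_0\in\F$, all $\delta>0$ and all $1\le i\le j\le n$,
\begin{equation}\label{Eq:Hyp}
\EOuter{\norm{S_{n,i,j}}_{\F_\delta}^\nu}\le\gamma(j-i+1,\delta)^{\nu/2},\qquad
\norm{S_{n,i,j}(f_0)}_{L_\nu}\le C\sqrt{j-i+1}.
\end{equation}
Then $\Z_n$ satisfies \eqref{AEC}. If its fidis converge, it converges weakly in $\ell^\infty([0,1]\times\F)$.
\end{theorem}

The original statement has $\kappa<1/2-1/\nu$. Since $\gamma$ is nonincreasing in $\kappa$, the two versions are equivalent.

\begin{remark}
The theorem is false for $\nu=2$. Let $\F$ consist of the identity on $\mathbb R$, and let $X_{i,n}=\sqrt n\,\xi\,\mathbf 1\{U_n=i\}$, where $U_n$ is uniform on $\{1,\dots,n\}$ and $\xi$ is an independent symmetric sign. Then \eqref{Eq:Hyp} holds with $C=1$ and $R=J=0$, but every path of $\Z_n$ has a jump of size one.
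\end{remark}

\subsection{Proof of Theorem \ref{Thm:Main}}
Bounding a maximum by the sum of its terms is usually wasteful. For H\"older quotients, a maximum attained at distance $m$ is nearly attained by about $m^2$ pairs, so each term of the sum can be discounted accordingly.

\begin{proposition}[The steepest increment is not isolated]\label{Prop:Count}
Let $y_0,\dots,y_n$ be points of a normed space, let $\nu\ge1$ and $0<\alpha\le1$, and put $H=\max_{i<j}\norm{y_j-y_i}/(j-i)^\alpha$. Then
\[
H^\nu\le A\sum_{0\le i<j\le n}\frac{\norm{y_j-y_i}^\nu}{(j-i)^{\alpha\nu+2}},\qquad\text{where } A=2^\nu16^{1/\alpha}.
\]
\end{proposition}

\begin{proof}
Let the maximum be attained at $a<b$, and put $m=b-a$ and $c=4^{-1/\alpha}\le1/4$. There are $(\floor{cm}+1)^2\ge(cm)^2$ pairs of integers $i\in[a,a+cm]$, $j\in[b-cm,b]$. Each of them satisfies $0<j-i\le m$ and
\[
\norm{y_j-y_i}\ge\norm{y_b-y_a}-\norm{y_i-y_a}-\norm{y_b-y_j}\ge Hm^\alpha-2H(cm)^\alpha=\tfrac12Hm^\alpha,
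\]
and so contributes at least $(H/2)^\nu m^{-2}$ to the sum. Hence the sum is at least $c^2(H/2)^\nu=H^\nu/A$.
\end{proof}

The next result isolates the two consequences of \eqref{Eq:Hyp} that matter.

\begin{theorem}[Asymptotic equicontinuity: general case]\label{Thm:General}
Suppose that, for some $\nu>2$ and $K<\infty$,
\begin{equation}\label{Eq:Block}
\EOuter{\norm{S_{n,i,j}}_\F^\nu}\le K(j-i+1)^{\nu/2}\qquad\text{for all }1\le i\le j\le n.
\end{equation}
Then \eqref{AEC} holds if and only if, for each fixed $t\in(0,1]$ and $\varepsilon>0$,
\begin{equation}\label{Eq:Fixed}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}P^*\big(\norm{\Z_n(t,\cdot)}_{\F_\delta}>\varepsilon\big)=0.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from $\norm{\Z_n(t,\cdot)}_{\F_\delta}\le w_n(\delta)$. For sufficiency, define $\beta>0$ by $\nu/2=1+2\beta$, put $\alpha=\beta/\nu\in(0,1/4)$, and let
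\[
H_n=\max_{0\le i<j\le n}\frac{\norm{\Z_n(j/n,\cdot)-\Z_n(i/n,\cdot)}_\F}{((j-i)/n)^\alpha}.
\]
Apply Proposition~\ref{Prop:Count}, for each $\omega$, to the points $y_k=n^\alpha\Z_n(k/n,\cdot)$ of $\ell^\infty(\F)$. At most $n$ pairs have a given distance $j-i=m$, and for these \eqref{Eq:Block} gives $\EOuter{\norm{y_j-y_i}_\F^\nu}\le Kn^{-1-\beta}m^{1+2\beta}$. By subadditivity of $\mathrm E^*$,
\begin{equation}\label{Eq:Hoelder}
\EOuter{H_n^\nu}\le AKn^{-\beta}\sum_{m=1}^n m^{\beta-1}\le AK\max\{1,1/\beta\}=:B.
\end{equation}

Now fix $q\in\mathbb N$, and let $n\ge q$ and $\delta\le1/q$. Given $\tau((s,f),(t,g))\le\delta$, choose $r\in\{1/q,2/q,\dots,1\}$ with $|r-s|\le1/q$. Both $\floor{ns}/n$ and $\floor{nt}/n$ are then within $3/q$ of $\floor{nr}/n$. Splitting $\Z_n(s,f)-\Z_n(t,g)$ as
\[
\big[\Z_n(s,f)-\Z_n(r,f)\big]+\big[\Z_n(r,g)-\Z_n(t,g)\big]+\Z_n(r,f-g)
\]
therefore shows that
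\[
w_n(\delta)\le2(3/q)^\alpha H_n+\max_{1\le l\le q}\norm{\Z_n(l/q,\cdot)}_{\F_\delta}.
\]
By a union bound, Markov's inequality and \eqref{Eq:Hoelder},
\[
P^*(w_n(\delta)>2\varepsilon)\le(2/\varepsilon)^\nu(3/q)^\beta B+\sum_{l=1}^qP^*\big(\norm{\Z_n(l/q,\cdot)}_{\F_\delta}>\varepsilon\big).
\]
Letting $n\to\infty$ and then $\delta\downarrow0$ removes the sum, by \eqref{Eq:Fixed}. Letting $q\to\infty$ removes the first term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By total boundedness, there is $\Delta>0$ with $f-f_0\in\F_\Delta$ for all $f\in\F$. Thus
\[
\norm{S_{n,i,j}}_\F^\nu\le2^\nu\big(\norm{S_{n,i,j}}_{\F_\Delta}^\nu+|S_{n,i,j}(f_0)|^\nu\big),
\]
and \eqref{Eq:Block} follows from \eqref{Eq:Hyp}, because $\gamma(m,\Delta)\le Cm(R(\Delta)+J(\Delta))^2$. For $t\in(0,1]$ and $n\ge1/t$, Markov's inequality and \eqref{Eq:Hyp} give
\[
P^*\big(\norm{\Z_n(t,\cdot)}_{\F_\delta}>\varepsilon\big)\le\varepsilon^{-\nu}\Big(\frac{\gamma(\floor{nt},\delta)}{n}\Big)^{\nu/2}\xrightarrow[n\to\infty]{}\varepsilon^{-\nu}(Ct)^{\nu/2}R(\delta)^\nu,
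\]
which proves \eqref{Eq:Fixed}. Theorem~\ref{Thm:General} yields \eqref{AEC}. Since $([0,1]\times\F,\tau)$ is totally bounded, the last assertion follows from the criterion quoted above.
\end{proof}

\begin{remark}\label{Rem:General}
(a) Theorem~\ref{Thm:General} also contains the more general Theorem~2 of \cite{SS24}. There, the $\nu$-th outer moments of sums of length $m$ over $\F$ and $\F_\delta$ are bounded by $h(m)^{\nu/2}$ and $g(m,\delta)^{\nu/2}$, where $h$ and $g$ are finite, nonnegative and nondecreasing in $m$. The assumptions include $\limsup_n h(n)/n<\infty$, which gives \eqref{Eq:Block}, and $\lim_{\delta\downarrow0}\limsup_n g(n,\delta)/n=0$, which gives \eqref{Eq:Fixed}. The quasi-superadditivity required there is not used.

(b) If $X_{i,n}=X_i$ is a sequence, stationary or not, then $\Z_n(t,\cdot)=(\floor{nt}/n)^{1/2}\,\mathbb G_{\floor{nt}}$ for $nt\ge1$. Under \eqref{Eq:Block}, therefore, $\Z_n$ satisfies \eqref{AEC} if and only if $\mathbb G_n$ does.
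\end{remark}

\section{The smoothed sequential empirical process}\label{Sec:Smoothed}
For a Borel set $D\subset[0,1]$ and $f\in\F$, define
\[
\Z_n^s(D,f)=\frac1{\sqrt n}\sum_{i=1}^n\lambda\big((i-1,i]\cap nD\big)\big(f(X_{i,n})-\E{f(X_{i,n})}\big).
\]
Fix $L\in\mathbb N$, and let $\mathcal A_L$ consist of all unions of $L$ disjoint, possibly empty intervals $(u,v]\subset[0,1]$. We equip $\mathcal A_L\times\F$ with the semimetric $\lambda(D\triangle D')+\rho(f,g)$.

\begin{theorem}[Asymptotic equicontinuity for $\mathcal A_L$]\label{Thm:Smoothed}
If $\Z_n$ satisfies \eqref{AEC}, then so does $\Z_n^s$ on $\mathcal A_L\times\F$. If, moreover, $(\F,\rho)$ is totally bounded and the fidis of $\Z_n^s$ converge, then $\Z_n^s$ converges weakly in $\ell^\infty(\mathcal A_L\times\F)$.
\end{theorem}

Together with Theorem~\ref{Thm:Main} and Remark~\ref{Rem:General}(a), the case $L=1$ recovers Theorems~4 and~5 of \cite{SS24}. The case $L>1$ is the extension anticipated in their Remark~3.

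\subsection{Proof of Theorem \ref{Thm:Smoothed}}
Let $n\ge1/\delta$ and write $w=w_n(\delta)$. The map $t\mapsto\Z_n^s((0,t],f)$ interpolates the values $\Z_n(k/n,f)$ linearly, so it differs from $\Z_n(t,f)$ by at most $w_n(1/n)\le w$. The increments of $(t,f)\mapsto\Z_n^s((0,t],f)$ over $\tau$-distances up to $\delta$ are thus at most $3w$. By additivity in the set, every interval $I=(u,v]$ satisfies
\[
|\Z_n^s(I,f)-\Z_n^s(I,g)|\le6w\ \text{ if }\rho(f,g)\le\delta,\qquad
|\Z_n^s(I,g)|\le3w\ \text{ if }\lambda(I)\le\delta.
\]
Let $D,D'\in\mathcal A_L$ and $\lambda(D\triangle D')+\rho(f,g)\le\delta$. The endpoints of the intervals forming $D$ and $D'$ cut $D\triangle D'$ into at most $4L$ intervals. Each has length at most $\delta$ and lies in $D\setminus D'$ or in $D'\setminus D$. Hence
\begin{align*}
|\Z_n^s(D,f)-\Z_n^s(D',g)|&\le|\Z_n^s(D,f)-\Z_n^s(D,g)|+|\Z_n^s(D,g)-\Z_n^s(D',g)|\\
&\le L\cdot6w+4L\cdot3w=18L\,w_n(\delta),
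\end{align*}
which proves \eqref{AEC}. Finally, rounding all endpoints down to multiples of $1/q$ maps $\mathcal A_L$ into a finite subfamily and changes each set by at most $2L/q$ in measure. So $\mathcal A_L$ is totally bounded, and the criterion of Section~\ref{Sec:Sequential} applies. \qed

\section{Discussion and Outlook}\label{Sec:Discussion}
The two arguments of $\Z_n$ call for different amounts of information. Moment bounds on all blocks are needed only for the class $\F$ as a whole, and they need not be small. Smallness over $\F_\delta$ is needed only in probability and at one time point at a time.

The applications to strongly mixing arrays in \cite[Sec.~4]{SS24} proceed by verifying \eqref{Eq:Hyp}. Those verifications, like the entropy criterion in their Theorem~3, are separate results that we have not revisited. For other notions of dependence, Theorem~\ref{Thm:General} may shorten the work, since \eqref{Eq:Fixed} is a statement about ordinary empirical processes of triangular arrays.

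\section{Appendix}
\subsection{Preliminaries on outer expectations}
For an arbitrary map $U:\Omega\to[0,\infty)$, $\EOuter{U}$ is the infimum of $\E{V}$ over measurable $V\ge U$, and $P^*(E)=\EOuter{\mathbf 1_E}$. Monotonicity and positive homogeneity are immediate, and subadditivity follows by adding majorants. These rules give the union bound, and they give Markov's inequality because $\mathbf 1\{U>\varepsilon\}\le(U/\varepsilon)^\nu$. No other property of $\mathrm E^*$ or $P^*$ has been used.

\end{document}
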